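# Hungarian embedding for circular β-ensembles at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Komlós–Major–Tusnády approximation of the empirical process to the circular β-ensemble, uniformly for $\beta=\beta(N)$ in a bounded subset of $[0,\infty)$. We also find the optimal rate: the uniform distance between the centred counting function and the closest centred Gaussian process is of order $\log N/\sqrt{1+\beta\log N}$. This rate has a transition at $\beta\asymp1/\log N$, between a *Poisson regime* where it is $\log N$ and a *Random Matrix regime* where it is $\sqrt{\beta^{-1}\log N}$. For $\beta\le2$, the same rate holds in any smooth potential with positive equilibrium density. As an application, we obtain optimal rigidity at intermediate temperature.

The proof combines a local law valid on both sides of the thermal scale, obtained by the method of Dworaczek Guera, Lambert and Peilen, with a pathwise form of Stein's method.

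## 1. Introduction

### 1.1 Setting of the problem

Let $\mathbb T=\mathbb R/N\mathbb Z$. The circular β-ensemble with unit density is the probability measure on $\mathbb T^N$ given by

$$
d\mathbb P_N(\mathbf x)=\frac1{\mathcal Z_N}\prod_{i<j}\Big|\sin\frac{\pi(x_i-x_j)}N\Big|^\beta\,d\mathbf x .\tag{1.1}
$$

For $\beta=0$ the points are independent. For $\beta=2$ they are the rescaled eigenangles of a Haar unitary matrix. We let $\beta$ depend on $N$ and set

$$
\alpha=N\beta,\qquad \xi=\sum_{j=1}^N\delta_{x_j}-dx .
$$

The *centred counting function* $h$ is the right-continuous primitive of $\xi$ with $\int_{\mathbb T}h=0$. Thus $h(y)-h(x)$ is the number of points in $(x,y]$ minus $y-x$.

For $\beta=0$, Komlós, Major and Tusnády [KMT75] coupled $h$ with a recentred Brownian bridge up to a uniform error $O(\log N)$. For fixed $\beta>0$, the function $h$ is instead asymptotically log-correlated. On the real line, Dworaczek Guera, Lambert and Peilen [DLP26] showed that both behaviours occur when $1/N\ll\beta\ll1$. Smooth linear statistics have Poisson fluctuations on windows with fewer than $1/\beta$ points, and random matrix fluctuations on larger windows.

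On the circle, the corresponding Gaussian noise $\Gamma$ has spectral density

$$
S(\omega)=\frac{|\omega|}{|\omega|+\pi\beta},\qquad \omega\in\tfrac{2\pi}N\mathbb Z\setminus\{0\}.
$$

Its primitive, written with independent standard normal variables $\zeta_k,\zeta_k'$, is

$$
H(x)=\frac1\pi\sum_{k\ge1}\sqrt{\frac N{k(2k+\alpha)}}\Big(\zeta_k\cos\frac{2\pi kx}N+\zeta_k'\sin\frac{2\pi kx}N\Big).\tag{1.2}
$$

A central limit theorem describes finitely many test functions at a time. We ask for a single coupling that works at all points and all scales. Does the theorem of [KMT75] survive the logarithmic interaction, and what is the best possible error?

### 1.2 Main results and assumptions

Throughout, $\bar\beta\ge2$ is fixed, $N\ge2$ and $0\le\beta\le\bar\beta$. Constants never depend on $N$ or $\beta$.

**Theorem 1.1 (Strong approximation).** *There is a coupling of $h$ and $H$ such that, for all $t\ge0$,*

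$$
\mathbb P\big(\|h-H\|_\infty>C(\log N+t)\big)\le e^{-t}.
$$

At $\beta=0$ this is the classical inequality. Once $\beta\gg1/\log N$, the error can be reduced by smoothing $H$. Fix a smooth even probability density $\varphi$ supported in $[-1,1]$, and put

$$
\varphi_r=r^{-1}\varphi(\cdot/r),\qquad H^r=H*\varphi_r,\qquad r_N=\frac{\log N}{\sqrt{1+\beta\log N}} .
$$

The next theorem is our main result.

**Theorem 1.2 (Optimal rate).**

1. ***(Upper bound)*** *For every $D>0$ there is $K\geq1$ such that, in the coupling of Theorem 1.1,*
$$
\mathbb P\big(\|h-H^{Kr_N}\|_\infty>CKr_N\big)\le N^{-D}.
$$
2. ***(Lower bound)*** *There are $c>0$ and $N_0$ such that, for $N\ge N_0$, for every right-continuous centred Gaussian process $G$ on $\mathbb T$ and every coupling of $h$ and $G$,*
$$
\mathbb P\big(\|h-G\|_\infty> c\,r_N\big)\ge\tfrac13 .
$$

For instance, the optimal error for a Haar unitary matrix is $\sqrt{\log N}$. The rate is universal in the following class of models.

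**Assumptions 1.3.** We have $0<\beta\le2$. The points $\theta_j\in\mathbb R/\mathbb Z$ have joint density proportional to

$$
\prod_{i<j}|\sin\pi(\theta_i-\theta_j)|^\beta\prod_je^{-\frac\alpha2V(\theta_j)},
$$

where $V$ is smooth and the equilibrium density $\rho_{\rm eq}=1-\frac1{2\pi}|\partial|V$ is strictly positive. Here $|\partial|=(-\partial^2)^{1/2}$.

**Theorem 1.4 (General potentials).** *Under Assumptions 1.3, let $\rho$ be the thermal density of Lemma 6.1, and define $h$ from the points $x_j=N\int_0^{\theta_j}\rho$. There are a centred Gaussian process $G$ and a coupling such that*

$$
\mathbb P(\|h-G\|_\infty>Cr_N)\le CN^{-c}.
$$

*The lower bound of Theorem 1.2 also holds. The constants depend on $V$.*

We now return to (1.1). Up to an additive constant, $\|h\|_\infty$ is the largest displacement of the ordered points from the regular lattice with the same centre of mass. The coupling gives its asymptotics for every sequence $\beta\to0$.

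**Corollary 1.5 (Optimal rigidity).**

1. *If $\alpha\to\alpha_\infty\in[0,\infty)$, then $N^{-1/2}\|h\|_\infty$ converges in law to*
$$
\max_\theta\Big|\frac1\pi\sum_{k\ge1}\frac{\zeta_k\cos k\theta+\zeta_k'\sin k\theta}{\sqrt{k(2k+\alpha_\infty)}}\Big| .
$$
2. *If $\alpha\to\infty$ and $\beta\to0$, then*
$$
\pi\sqrt{\beta/2}\;\|h\|_\infty=\log\alpha-\tfrac34\log\log\alpha+O_{\mathbb P}\big(1+\sqrt\beta\log N\big).
$$
*The error is always $o_{\mathbb P}(\log\alpha)$, and it is tight when $\beta\le(\log N)^{-2}$.*

The interaction is controlled by a local law. For $\operatorname{Im}z>0$ and $\ell>0$, define

$$
\psi_z(x)=\frac\pi N\cot\frac{\pi(x-z)}N,\quad s(z)=\sum_j\psi_z(x_j),\quad u(z)=\xi(\psi_z)=s(z)-i\pi,\quad \kappa(\ell)=\ell(1+\beta\ell).
$$

One may think of $\kappa(\ell)$ as the cost, in entropy plus energy, of changing the density by a constant factor on an arc of length $\ell$. This explains the rate, since

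$$
\log N\le\kappa(r_N)\le2\log N.\tag{1.3}
$$

**Theorem 1.6 (Local law).** *There are $C,C_1$ such that, for $q\ge2$, $x\in\mathbb T$ and $y>0$ with $\kappa(y)\ge C_1q$,*

$$
\|u(x+iy)\|_q^2\le Cq/\kappa(y).
$$

This is the circular analogue of [DLP26, Theorem 1.4], and the idea of its proof is theirs. We give the proof because we need the estimate without any lower bound on $\alpha$.

### 1.3 Connection with the literature

**Independent points.** The case $\beta=0$ of Theorem 1.1 and the optimality of the rate $\log N$ are classical [KMT75]. The original construction couples binomial counts along a dyadic tree. Chatterjee [Cha12] introduced Stein's method into the theory of strong embeddings. We also use a dyadic tree, but we apply it to the noise driving a diffusion. We therefore need no information on conditional laws of counts.

**The fixed temperature regime.** Gaussian fluctuations are known for smooth statistics [Joh88, JM15, Web16], for mesoscopic statistics [Lam21] and for the number of points in arcs [HKO01, Kil08]. For $\beta=2$, a growing number of Fourier modes can be approximated in total variation [JL21]. The maximum of $h$ is well understood [CMN18, PZ22, LNPZ26]; see [BLZ25] for the real line.

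The closest earlier couplings are of two kinds. Chhaibi and Najnudel [CN19] use Verblunsky coefficients to realize the circular ensembles and a Gaussian analytic function on one probability space; see also [LN24]. Lambert and Paquette [LP23] give a strong approximation of the characteristic polynomial of the Gaussian β-ensemble away from its spectrum. To our knowledge, the optimal uniform error for the counting function had not been determined for any $\beta>0$.

**High and intermediate temperature.** Hardy and Lambert [HL21] proved a quantitative central limit theorem for smooth statistics on the circle when $N\beta$ is of order one. The covariance in (1.2) appears there. The mesoscopic transition and the local law across it are due to [DLP26]. We know of no earlier uniform coupling or sharp rigidity estimate in these regimes. We do not treat real-line ensembles with soft edges.

### 1.4 Strategy of the proof

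The argument has the form

$$
\text{local law}\ +\ \text{coupling of the driving noises}\quad\rightsquigarrow\quad\text{strong approximation}.
$$

**Local law.** Following [BMP22], we test the loop equation against a power of $u$. The key observation of [DLP26] is that the entropic term then becomes a derivative in $\operatorname{Im}z$ with a favourable sign. The resulting differential inequality controls the scales below $1/\beta$, where the repulsion alone is too weak.

**Pathwise Stein's method.** In their critical regime, the authors of [DLP26] keep both the entropic and the repulsive parts of the linearized generator of Dyson Brownian motion. Here this operator is $-\partial^2+\pi\beta|\partial|$; see also [Spo98]. We use its semigroup to write $h$ as a stochastic integral plus a quadratic remainder. The local law bounds the remainder. Its contributions decay geometrically on both sides of the scale $1/\beta$, so no logarithm is lost.

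**Coupling the noises.** Comparing a stochastic integral with a Gaussian one is a familiar idea [EMZ20]. Our noise sits on the particles, and we turn it into a white noise by matching the unbalanced Haar basis [GS97] of the configuration with the ordinary Haar basis. The error of this matching is bounded by oscillations of $h$. These are in turn bounded by the Gaussian oscillations and the coupling error, which closes the estimate.

### 1.5 Notations and conventions

We write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$ for finite $p$, while $\|f\|_\infty$ is the supremum over the circle. The notation $a\lesssim b$ means $a\le Cb$. Fourier coefficients are $\hat f(\omega)=\int_{\mathbb T}fe^{-i\omega x}dx$, and $\sum_\omega$ runs over $\frac{2\pi}N\mathbb Z\setminus\{0\}$. Thus $\operatorname{Var}\Gamma(f)=\frac1N\sum_\omega S(\omega)|\hat f(\omega)|^2$. We set

$$
\mathcal D[\psi](x,x')=(\psi(x)-\psi(x'))\frac\pi N\cot\frac{\pi(x-x')}N,\qquad \mathcal D[\psi](x,x)=\psi'(x).
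$$

*Dyadic arcs* are obtained from $(0,N]$ by repeated halving, and $\sum_\ell$ runs over their lengths. The oscillation of a function $g$ on the closure of an arc $I$ is $\delta_I(g)$. A smooth real function $\psi$ is *$L$-regular* if

$$
\|\psi^{(m)}\|_{L^1(\mathbb T)}\le L^{-m},\qquad m=0,1,2,3 .
$$

### 1.6 Outline of the paper

Section 2 proves the local law. Section 3 bounds the two error terms of the coupling, which is constructed in Section 4. Section 5 proves the lower bound, and Section 6 treats general potentials. Appendix A records a Laplace transform estimate.

## 2. Local laws

### 2.1 Loop equation

The addition formula for the cotangent gives

$$
\mathcal D[\psi_z](x,x')=-\psi_z(x)\psi_z(x')-\pi^2/N^2.\tag{2.1}
$$

In particular $\psi_z''=-2\psi_z\psi_z'$. Let $y=\operatorname{Im}z$. From the symmetric sum $\psi_z(x)=\sum_{k\in\mathbb Z}(x+kN-z)^{-1}$ we obtain

$$
|\psi_z'|\le y^{-1}\operatorname{Im}\psi_z,\qquad |\psi_z\psi_z'|\le y^{-2}\operatorname{Im}\psi_z .\tag{2.2}
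$$

Consequently,

$$
|s'(z)|\le y^{-1}|s(z)|,\qquad y\mapsto y|s(x+iy)|\ \text{ is nondecreasing}.\tag{2.3}
$$

**Lemma 2.1 (Loop equation).** *For smooth $F:\mathbb T^N\to\mathbb C$,*

$$
\mathbb E\Big[\Big(\frac\beta2u(s+i\pi)+\Big(1-\frac\beta2\Big)u'\Big)(z)\,F\Big]=\mathbb E\sum_j\psi_z(x_j)\partial_jF .
$$

*Proof.* The density (1.1) belongs to $W^{1,1}$, so we may integrate by parts. The right side equals

$$
-\mathbb E\Big[F\Big(\Big(1-\frac\beta2\Big)\sum_j\psi_z'(x_j)+\frac\beta2\sum_{i,j}\mathcal D[\psi_z](x_i,x_j)\Big)\Big].
$$

The first sum is $-u'$. By (2.1), the second is $-(s^2+\pi^2)=-u(s+i\pi)$. ∎

### 2.2 Random matrix and Poisson regimes

*Proof of Theorem 1.6.* We may assume that $q$ is an even integer. By rotation invariance, $v(y)=\|u(x+iy)\|_q$ does not depend on $x$. It is positive and tends to $0$ at infinity. It is also nonincreasing, because $u$ at any height is a Poisson average of $u$ at any lower height.

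Take $F=|u|^{q-2}\bar u$ in Lemma 2.1 and consider imaginary parts. We have

$$
\operatorname{Im}\big(u(s+i\pi)F\big)\ge\pi|u|^q,\qquad \operatorname{Im}(u'F)=-\tfrac1q\partial_y|u|^q .
$$

By (2.2), $|\sum_j\psi_z(x_j)\partial_jF|\le qy^{-2}|u|^{q-2}(\pi+|u|)$. Hölder's inequality therefore gives

$$
\frac{\pi\beta}2v^2-\Big(1-\frac\beta2\Big)vv'\le\frac{q(\pi+v)}{y^2}.\tag{2.4}
$$

**1. Case $\beta\le1$.** Both terms on the left are nonnegative. The first gives $\beta y^2v^2\lesssim q(1+v)$. Integrating the second over $[y,\infty)$, and using that $v$ is nonincreasing, gives $yv^2\lesssim q(1+v)$.

**2. Case $1\le\beta\le\bar\beta$.** By (2.3), $|v'|\le(\pi+v)/y$. If $C_1$ is large, then $y$ is large and the second term in (2.4) has modulus at most $v^2/2+Cy^{-2}$. Hence $y^2v^2\lesssim q(1+v)$.

In both cases $\kappa(y)v^2\lesssim q(1+v)$. For large $C_1$ this forces $v\le2$, and the result follows. ∎

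## 3. Mesoscopic error estimates

From now on $C_0$ is a large constant. In particular, $\kappa(r)\ge C_0$ implies $r\ge1$. The implicit constants in this section and in Section 4.2 do not depend on $C_0$.

### 3.1 The anisotropy

The quadratic remainder in the generator is

$$
Q(\psi)=\xi^{\otimes2}(\mathcal D[\psi])-\xi(\psi').
$$

**Proposition 3.1.** *Let $p\ge2$, $\kappa(r)\ge C_0p$ and $L\ge r$. If $\psi$ is $L$-regular, then*

$$
\|Q(\psi)\|_p\lesssim \frac p{\kappa(L)}+\frac{r^3}{L^3}.
$$

*Proof.* By (2.1), $\mathsf q(z):=Q(\psi_z)=u'(z)-u(z)^2$. We claim that

$$
\|\mathsf q(x+iy)\|_p\lesssim
\begin{cases}p/\kappa(y),&y\ge r,\\ r^2/y^2,&y\le r.\end{cases}\tag{3.1}
$$

For $y\ge r$, apply Theorem 1.6 with exponent $2p$. Bound $u'$ by Cauchy's formula on a circle of radius $y/2$, and use $y^{-2}\lesssim1/\kappa(y)$. For $y\le r$, (2.3) gives $y^2|\mathsf q(x+iy)|\lesssim r^2(1+|s(x+ir)|)^2$, and Theorem 1.6 applies at height $r$.

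Put $\Phi(y)=\int_{\mathbb T}\psi(x)\mathsf q(x+iy)\,dx$. Since $\pi^{-1}\operatorname{Im}\psi_{x+iy}$ is the Poisson kernel,

$$
Q(\psi)=\pi^{-1}\lim_{y\downarrow0}\operatorname{Im}\Phi(y).
$$

By analyticity, $\Phi^{(m)}(y)=(-i)^m\int\psi^{(m)}(x)\mathsf q(x+iy)\,dx$. Taylor's formula at $y=L$ then yields

$$
\|Q(\psi)\|_p\lesssim\|\mathsf q(iL)\|_p+L^{-3}\int_0^Ly^2\|\mathsf q(iy)\|_p\,dy .
$$

We conclude by (3.1), since $y^2/\kappa(y)$ is increasing. ∎

### 3.2 The sampling error

We approximate the sampling map $\psi\mapsto\psi(\mathbf x)=(\psi(x_j))_{j\le N}$ by an isometry. This subsection is deterministic. We assume that the points are distinct, and we write $\delta_I=\delta_I(h)$.

Let $I$ be a dyadic arc whose halves $I_\pm$ contain $n_\pm$ points, and let $n_I=n_++n_-$. Define

$$
e_I=\frac{\mathbf 1_{I_+}-\mathbf 1_{I_-}}{\sqrt{|I|}}\in L^2(\mathbb T),\qquad
\tilde e_I=\sqrt{\frac{n_-}{n_+n_I}}\,\mathbf 1_{I_+}(\mathbf x)-\sqrt{\frac{n_+}{n_-n_I}}\,\mathbf 1_{I_-}(\mathbf x)\in\mathbb R^N .
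$$

The vector $\tilde e_I$ is defined only when $n_+n_->0$, which happens for exactly $N-1$ arcs. Together with the normalized constants, both families are orthonormal bases.

We define a linear isometry $U_{\mathbf x}:L^2(\mathbb T)\to\mathbb R^N\oplus L^2(\mathbb T)$, measurable in $\mathbf x$, by

$$
U_{\mathbf x}1=(1,\dots,1)\oplus0,\qquad
U_{\mathbf x}e_I=\begin{cases}\tilde e_I\oplus0,&n_+n_->0,\\0\oplus e_I,&\text{otherwise.}\end{cases}
$$

**Proposition 3.2.** *Let $1\le r\le\min(L,N)$ and let $\psi$ be $L$-regular. Put*

$$
b_I=\int_I\big(L^{-1}|\psi|+|\psi'|\big),\qquad w_I=\mathbf 1_{|I|\le L}\int_I|\psi'|^2+\mathbf 1_{|I|>L/2}\,\frac{b_I}{|I|^2}.
$$

*Then*

$$
\|U_{\mathbf x}\psi-\psi(\mathbf x)\oplus0\|^2\lesssim\frac{r^2}{L^3}+\sum_{|I|>r/2}w_I\delta_I^2,\qquad\quad \sum_{|I|=\ell}w_I\lesssim\frac1{L(L+\ell)^2}.
$$

*Proof.* The second bound follows from $b_{\mathbb T}\le2/L$ and $\int|\psi'|^2\le\|\psi'\|_{L^1}\|\psi''\|_{L^1}\le L^{-3}$.

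Let $c_I=\langle\psi,e_I\rangle$ and $\tilde c_I=\langle\psi(\mathbf x),\tilde e_I\rangle$, with $\tilde c_I=0$ when $n_+n_-=0$. The squared norm to be estimated equals

$$
N^{-1}\xi(\psi)^2+\sum_I(c_I-\tilde c_I)^2 .
$$

Call $I$ *good* if $\delta_I\le|I|/4$, and *bad* otherwise. Since $|n_\pm-|I|/2|\le\delta_I$, the two coefficients in $\tilde e_I$ equal $|I|^{-1/2}(1+O(\delta_I/|I|))$ when $I$ is good. In that case

$$
|c_I-\tilde c_I|\lesssim|I|^{-1/2}\Big(|\xi(\psi\mathbf 1_{I_+})|+|\xi(\psi\mathbf 1_{I_-})|+\frac{\delta_I}{|I|}\int_I|\psi|\Big).\tag{3.2}
$$

Moreover, on any dyadic arc $J$, integration by parts gives

$$
|\xi(\psi\mathbf 1_J)|\le\delta_J\Big(\sup_J|\psi|+\int_J|\psi'|\Big).\tag{3.3}
$$

**1. Arcs with $|I|\le L$.** Adding a constant to $\psi$ changes neither $c_I$ nor $\tilde c_I$. We may thus assume $\sup_I|\psi|\le\int_I|\psi'|$. By Cauchy–Schwarz,

$$
c_I^2+\tilde c_I^2\le|I|(2|I|+\delta_I)\int_I|\psi'|^2.\tag{3.4}
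$$

Use (3.2) and (3.3) for good arcs, and (3.4) for bad arcs. In both cases

$$
(c_I-\tilde c_I)^2\lesssim\delta_I^2\int_I|\psi'|^2 .
$$

This handles $r/2<|I|\le L$. Now let $J$ be dyadic with $|J|\in(r/2,r]$. Summing (3.4) over all dyadic $I\subsetneq J$ gives at most $C(r^2+\delta_J^2)\int_J|\psi'|^2$. Summing over $J$ handles the arcs with $|I|\le r/2$.

If $L\ge N$, there are no other arcs. Since $N^{-1}\xi(\psi)^2\le\delta_{\mathbb T}^2\int|\psi'|^2$, the proof is then complete. Assume from now on that $L<N$, and let $J$ range over the dyadic arcs with length in $(L/2,L]$. Then

$$
\sup_J|\psi|\le2b_J,\qquad|\xi(\psi\mathbf 1_J)|\le3b_J\delta_J .
$$

**2. Good arcs with $|I|>L$.** By (3.2), Cauchy–Schwarz and $b_I\le2/L$,

$$
(c_I-\tilde c_I)^2\lesssim\frac1{L|I|}\sum_{J\subset I}b_J\delta_J^2+\frac{b_I\delta_I^2}{|I|^2}.
$$

The first terms sum over $I$ to at most $CL^{-2}\sum_Jb_J\delta_J^2$. The same quantity bounds $N^{-1}\xi(\psi)^2$.

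**3. Bad arcs with $|I|>L$.** Let $B$ be their union. By Bessel's inequality in both spaces, their total contribution is at most

$$
2\int_B\psi^2+2\sum_{x_j\in B}\psi(x_j)^2\lesssim\sum_{J\subset B}b_J^2(L+\delta_J)\lesssim\sum_{J\subset B}b_J\Big(1+\frac{\delta_J^2}{L^2}\Big).
$$

By the definition of a bad arc, $\sum_{J\subset B}b_J\le16\sum_{|I|>L}b_I\delta_I^2/|I|^2$. All contributions are now of the required form. ∎

## 4. Proof of the strong approximation

We prove a local statement, from which the upper bounds follow. Let

$$
\Lambda=\log\Big(2+\frac N{1+\alpha}\Big).
$$

**Theorem 4.1.** *There is a coupling of $h$ and $H$ such that, whenever $p\ge4$ and $\kappa(r)\ge C_0(p+\Lambda)$,*

$$
\sup_{x_0}\Big\|\sup_{[x_0,x_0+r]}|h-H^r|\Big\|_p\le Cr .
$$

### 4.1 Construction of the coupling

Consider the circular Dyson Brownian motion

$$
dx_j=\sqrt2\,dB_j+\beta\sum_{i\ne j}\frac\pi N\cot\frac{\pi(x_j-x_i)}N\,dt .
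$$

For every $\beta>0$, including $\beta<1$, this system has a solution with locally integrable drift, and $\mathbb P_N$ is invariant [CL01]. For $\beta=0$ it consists of independent Brownian motions. We run the stationary process for $t\in\mathbb R$, and write $\xi_t,h_t,Q_t$ for the associated objects. The points are distinct at almost every time.

Let $W'$ be an independent cylindrical Brownian motion on $L^2(\mathbb T)$, and set

$$
dW_t(\psi)=\big\langle U_{\mathbf x(t)}\psi,\ dB_t\oplus dW'_t\big\rangle .
$$

Since $U_{\mathbf x}$ is an isometry, Lévy's characterization shows that $W$ is a cylindrical Brownian motion.

Let $\mathcal A=-\partial^2+\pi\beta|\partial|$, with symbol $a(\omega)=\omega^2+\pi\beta|\omega|$. For smooth $f$ of mean zero, put $f_\tau=e^{-\tau\mathcal A}f$ and

$$
\Gamma_t(f)=\sqrt2\int_{-\infty}^tdW_\sigma(f'_{t-\sigma}).
$$

This is a Gaussian process. Since $\omega^2/a(\omega)=S(\omega)$, each $\Gamma_t$ has the law of $\Gamma$. Let $H_t$ be its primitive of mean zero. The coupling in Theorem 4.1 is $(h_0,H_0)$. It does not depend on $p$ or $r$.

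A Fourier computation gives $\int\mathcal D[f'](x,x')\,dx'=-\pi|\partial|f(x)$. Itô's formula therefore reads

$$
d\xi_t(f)=\sqrt2\sum_jf'(x_j)\,dB_j-\xi_t(\mathcal Af)\,dt+\frac\beta2Q_t(f')\,dt .
$$

Apply it to $\sigma\mapsto\xi_\sigma(f_{t-\sigma})$. As $f_\tau\to0$ exponentially fast, we obtain

$$
(\xi_t-\Gamma_t)(f)=M+\frac\beta2\int_0^\infty Q_{t-\tau}(f'_\tau)\,d\tau .\tag{4.1}
$$

Here $M$ is the terminal value of a continuous martingale with quadratic variation

$$
\langle M\rangle=2\int_0^\infty\big\|U_{\mathbf x(t-\tau)}f'_\tau-f'_\tau(\mathbf x(t-\tau))\oplus0\big\|^2d\tau .\tag{4.2}
$$

We will use the bound $\|M\|_p\le C\sqrt p\,\|\langle M\rangle^{1/2}\|_p$, valid for $p\geq2$ with a universal constant [Dav76].

Fix $t$, $x$, and $p,r$ as in Theorem 4.1, with $r\le N$. Choose $f$ with $f'=1/N-\varphi_r(x-\cdot)$, where $\varphi_r$ is periodized. The left side of (4.1) is then

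$$
\Delta_t(x)=\big((h_t-H_t)*\varphi_r\big)(x).
$$

The operator $e^{-\tau\mathcal A}$ is the convolution with a heat kernel of width $\sqrt\tau$ and a Poisson kernel of width $\pi\beta\tau$. Placing the derivatives on the widest of the three kernels shows that $f_\tau'/C$ is $L_\tau$-regular, where

$$
L_\tau=r+\sqrt\tau+\beta\tau,\qquad d\tau\le\frac{2L_\tau\,dL_\tau}{1+\beta L_\tau}.\tag{4.3}
$$

Let $w_I(\tau)$ be the corresponding deterministic weights from Proposition 3.2. For a function $g$ of time and space, define the seminorm

$$
\mathcal R(g)^2=\int_0^\infty\sum_{|I|>r/2}w_I(\tau)\,\delta_I(g_{t-\tau})^2\,d\tau .
$$

Proposition 3.2 and (4.3) give

$$
\langle M\rangle\lesssim\frac{r^2}{\kappa(r)}+\mathcal R(h)^2,\tag{4.4}
$$

$$
\bar w(\ell):=\int_0^\infty\sum_{|I|=\ell}w_I(\tau)\,d\tau\lesssim\int_r^\infty\frac{dL}{(1+\beta L)(L+\ell)^2}\le\frac1{\ell(1+\beta r)}.\tag{4.5}
$$

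### 4.2 Gaussian estimates

Since $S\le1$, white noise is the sum of $\Gamma$ and an independent centred Gaussian noise. Conditional Jensen's inequality then compares the oscillations of $H$ with those of Brownian motion. As $H^r$ is an average of translates of $H$,

$$
\|\delta_I(H)\|_q+\|\delta_I(H^r)\|_q\lesssim\sqrt{q|I|},\qquad q\ge2.\tag{4.6}
$$

Also $S(\omega)\le(1+r|\omega|)/(1+\beta r)$. Hence, for every $r>0$,

$$
S(\omega)|\hat\varphi(r\omega)|^2\lesssim\frac{(1+r|\omega|)^{-2}}{1+\beta r},\qquad \|(H^r)'(x)\|_p^2\lesssim\frac p{\kappa(r)}.\tag{4.7}
$$

Applying (4.6) separately at each scale would lose a logarithm. The next lemma treats all scales together.

**Lemma 4.2.** *We have $\|\mathcal R(H^r)\|_p^2\lesssim r^2/\kappa(r)$.*

*Proof.* By Gaussian concentration for measurable seminorms,

$$
\|\mathcal R(H^r)\|_p\le\|\mathcal R(H^r)\|_2+C\sqrt p\,\sup_g\mathcal R(g),
$$

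where $g$ ranges over the unit ball of the Cameron–Martin space of the space-time field $H^r$.

**1. Second moment.** By (4.5) and (4.6),

$$
\mathbb E\,\mathcal R(H^r)^2\lesssim\sum_{r/2<\ell\le N}\ell\,\bar w(\ell)\lesssim\int_r^\infty\frac{\min(L^{-1},NL^{-2})}{1+\beta L}\,dL .
$$

If $\beta r\le1$, this is $O(\Lambda)$, and $\Lambda\le\kappa(r)\le2r$. If $\beta r\ge1$, it is $O(1)$. In both cases it is at most $Cr/(1+\beta r)=Cr^2/\kappa(r)$.

**2. Cameron–Martin bound.** Shift $dW_\sigma$ by $\eta_\sigma\,d\sigma$, where $\|\eta\|_{L^2(\mathbb R\times\mathbb T)}\le1$, and let $g$ be the resulting shift of $H^r$. Put $d_\omega^2=\int|\hat\eta_\sigma(\omega)|^2d\sigma$, so that $\frac1N\sum_\omega d_\omega^2\le1$.

By Cauchy–Schwarz in time, the shift of $\hat\Gamma_\sigma(\omega)$ is at most $\sqrt{S(\omega)}\,d_\omega$ for every $\sigma$. By (4.7), for all $\sigma$ and all arcs of length $\ell$,

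$$
\delta_I(g_\sigma)\lesssim\frac1{\sqrt{1+\beta r}}\cdot\frac1N\sum_\omega d_\omega\min(\ell,|\omega|^{-1}).
$$

Let $m(v)=\min(|v|,|v|^{-1})^{1/2}$. Comparison with an integral gives

$$
\frac1N\sum_\omega\frac{\min(\ell,|\omega|^{-1})^2}{m(\ell\omega)}\lesssim\ell .
$$

By Cauchy–Schwarz again,

$$
\delta_I(g_\sigma)^2\lesssim\frac\ell{1+\beta r}\cdot\frac1N\sum_\omega d_\omega^2\,m(\ell\omega).
$$

Since $\sum_\ell m(\ell\omega)\lesssim1$, (4.5) yields $\mathcal R(g)^2\lesssim(1+\beta r)^{-2}$. Finally, $p\le\kappa(r)$ gives $p(1+\beta r)^{-2}\le r^2/\kappa(r)$. ∎

### 4.3 Conclusion

*Proof of Theorem 4.1.* If $r>N$, the claim follows from $|h|\le N$, $|H^r|\le\int_{\mathbb T}|(H^r)'|$ and (4.7). Assume $r\le N$, and let

$$
\mathcal E=\sup_{t,x_0}\Big\|\sup_{[x_0,x_0+r]}|h_t-H_t^r|\Big\|_p .
$$

The same two bounds show that $\mathcal E$ is finite.

**1. The drift.** By stationarity, Proposition 3.1 and (4.3), the last term of (4.1) has $L^p$ norm at most

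$$
C\int_r^\infty\Big(\frac{p\beta}{(1+\beta L)^2}+\frac{r^3}{L^3}\Big)dL\lesssim\frac p{1+\beta r}+r\lesssim r .
$$

**2. The martingale.** An arc of length $\ell>r/2$ is covered by at most $2\ell/r$ arcs of length $r$. Since $p\ge4$,

$$
\|\delta_I(h_\sigma-H^r_\sigma)\|_p\lesssim(\ell/r)^{1/4}\mathcal E.\tag{4.8}
$$

Minkowski's inequality and (4.5) give $\|\mathcal R(h-H^r)\|_p^2\lesssim\mathcal E^2/\kappa(r)$. Together with (4.4) and Lemma 4.2, this yields

$$
\|M\|_p\lesssim\sqrt{p/\kappa(r)}\,(r+\mathcal E).
$$

Hence $\|\Delta_t(x)\|_p\lesssim r+C_0^{-1/2}\mathcal E$, uniformly in $t$ and $x$.

**3. Removing the smoothing.** The function $x\mapsto h_t(x)+x$ is nondecreasing on $\mathbb R$. For $x\in[x_0,x_0+r]$, this gives

$$
(h_t*\varphi_r)(x_0-r)-2r\le h_t(x)\le(h_t*\varphi_r)(x_0+2r)+2r .
$$

Therefore

$$
\sup_{[x_0,x_0+r]}|h_t-H_t^r|\le|\Delta_t(x_0-r)|+|\Delta_t(x_0+2r)|+2r+\int_{x_0-r}^{x_0+2r}|(H_t^r)'| .
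$$

By (4.7), $\mathcal E\le Cr+CC_0^{-1/2}\mathcal E$, with $C$ independent of $C_0$. Taking $C_0$ large gives $\mathcal E\lesssim r$. ∎

*Proof of Theorem 1.1 and Theorem 1.2(1).* Markov's inequality and a union bound over at most $N$ arcs turn Theorem 4.1 into

$$
\mathbb P(\|h-H^r\|_\infty>Cr)\le Ne^{-p}.
$$

For Theorem 1.2(1), take $p=4+(D+1)\log N$ and $r=Kr_N$. By (1.3), this choice is admissible for large $K$.

For Theorem 1.1, take $p=4+\log N+t$ and $r=C_0(p+\Lambda)$. By (4.6), the supremum of $|H-H^r|$ over an arc of length $r$ has $L^p$ norm $O(\sqrt{pr})=O(r)$. We may thus replace $H^r$ by $H$ in Theorem 4.1 before taking the union bound. ∎

*Proof of Corollary 1.5.* By Theorem 1.1, $\|h\|_\infty=\|H\|_\infty+O_{\mathbb P}(\log N)$.

In case 1, the coefficients of $N^{-1/2}H$ differ from their limits by $O(|\alpha-\alpha_\infty|k^{-2})$. This gives uniform convergence.

In case 2 we use [Aco14, Theorem 1.1]. It applies to continuous centred Gaussian fields on $[0,1]$ with covariance $-\log(|\theta-\theta'|\vee\epsilon)+O(1)$ and increment variance $O(|\theta-\theta'|/\epsilon)$. It states that their maximum is

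$$
\sqrt2\big(\log\epsilon^{-1}-\tfrac34\log\log\epsilon^{-1}\big)+O_{\mathbb P}(1).
$$

By summation by parts, the field $\pi\sqrt\beta\,H(N\,\cdot)$ has covariance

$$
\sum_{k\ge1}\frac{\alpha\cos2\pi k\theta}{k(2k+\alpha)}=-\log(|\theta|\vee\alpha^{-1})+O(1),\qquad|\theta|\le\tfrac12 .
$$

Its increment variance is $O(\alpha|\theta|)$ by (4.6). Apply the theorem with $\epsilon=1/\alpha$ to this field and its negative, on each half of the circle.

Finally, $\sqrt\beta\log N=o(\log\alpha)$, as one sees by treating $\beta\le N^{-1/2}$ and $\beta>N^{-1/2}$ separately. ∎

## 5. Optimality of the rate

An arc of length $\ell$ can never lack more than $\ell$ points, whereas a centred Gaussian process is symmetric. It is therefore enough to find an arc with a larger excess.

**Proposition 5.1 (Overcrowding).** *There is $\varepsilon>0$ with the following property. Let $\ell=\varepsilon r_N$, and let $A$ be the event that every arc $(x,x+\ell]$ contains at most $3\ell$ points. Then $\mathbb P_N(A)\to0$, uniformly in $\beta\le\bar\beta$.*

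*Proof.* For $b\in\mathbb T$, let

$$
A_b=A\cap\big\{\#\{j:x_j\in(b-4\ell,b+4\ell]\}\ge4\ell\big\}\cap\big\{|s(b+i\ell)|\le2\pi\big\}.
$$

On $A$, the count above is at most $24\ell$, and its average over $b$ is $8\ell$. It is thus at least $4\ell$ for at least a sixth of the values of $b$. By rotation invariance and Theorem 1.6,

$$
\mathbb P_N(A_b)\ge\tfrac16\mathbb P_N(A)-C/\kappa(\ell).\tag{5.1}
$$

**1. Compressing a window.** Fix a smooth increasing diffeomorphism $T$ of $\mathbb R$ that equals the identity outside $[-5,5]$ and maps $[-4,4]$ into $(-\frac12,\frac12)$. Define $T_b(x)=b+\ell T((x-b)/\ell)$ near $b$, and extend it by the identity to $\mathbb T$. Put

$$
\chi=T_b-\mathrm{id},\quad z=b+i\ell,\quad P=\ell\operatorname{Im}\psi_z,\quad \mathsf K(x,x')=\log\left|\frac{\sin(\pi(T_bx-T_bx')/N)}{\sin(\pi(x-x')/N)}\right| .
$$

Then $P(x)\ge\ell^2/(\operatorname{dist}(x,b)^2+\ell^2)$. We claim that

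$$
\big|\mathsf K(x,x')+\chi(x)\operatorname{Re}\psi_z(x')+\chi(x')\operatorname{Re}\psi_z(x)\big|\lesssim P(x)P(x').\tag{5.2}
$$

If both points are within $40\ell$ of $b$, the left side is bounded. If both are farther than $5\ell$, it vanishes. By symmetry, the remaining case is $\operatorname{dist}(x,b)\le5\ell$ and $d=\operatorname{dist}(x',b)>40\ell$. Then

$$
\mathsf K(x,x')=-\int_x^{T_bx}\psi_v(x')\,dv,\qquad|\psi_v(x')-\psi_z(x')|\lesssim\ell/d^2,
$$

which proves (5.2).

On $A_b$ we have $\sum_jP(x_j)\le2\pi\ell$. Hence $\sum_j|\chi(x_j)|\lesssim\ell^2$ and $\sum_j|\log T_b'(x_j)|\lesssim\ell$. By (5.2) and the bound on $s(z)$, also $|\sum_{i,j}\mathsf K(x_i,x_j)|\lesssim\ell^2$. Since $\mathsf K(x,x)=\log T_b'(x)$, a change of variables in (1.1) gives

$$
\mathbb P_N(T_bA_b)\ge e^{-C\kappa(\ell)}\,\mathbb P_N(A_b),
$$

with $C$ independent of $\varepsilon$.

**2. Disjointness.** Choose $\lfloor N/(20\ell)\rfloor$ centres $b$ at mutual distance at least $20\ell$. A configuration in $T_bA_b$ has at least $4\ell$ points in $(b-\ell/2,b+\ell/2]$. It has at most $3\ell$ points in the corresponding arc around any other centre. The events $T_bA_b$ are thus disjoint.

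By (1.3), $\kappa(\ell)\le2\varepsilon\log N$ for $\varepsilon\le1$. Therefore $\mathbb P_N(A_b)\lesssim\ell N^{2C\varepsilon-1}$, which tends to $0$ for small $\varepsilon$. We conclude by (5.1). ∎

*Proof of Theorem 1.2(2).* Let $\mathcal F$ be the set of functions $g$ such that

$$
\inf_x\big(g(x+\ell)-g(x)\big)\ge-\tfrac54\ell,\qquad\sup_x\big(g(x+\ell)-g(x)\big)>\tfrac74\ell .
$$

The sets $\mathcal F$ and $-\mathcal F$ are disjoint, so $\mathbb P(G\in\mathcal F)\le\frac12$ by symmetry.

The increments $h(x+\ell)-h(x)$ are at least $-\ell$, and on $A^c$ one of them exceeds $2\ell$. Hence $G\in\mathcal F$ on $A^c\cap\{\|h-G\|_\infty\le\ell/8\}$. It follows that

$$
\mathbb P(\|h-G\|_\infty\le\ell/8)\le\tfrac12+\mathbb P(A).\tag{5.3}
$$

Proposition 5.1 completes the proof. ∎

## 6. Thermal recentring and general potentials

We work under Assumptions 1.3, and constants may now depend on $V$. As emphasized in [DLP26], the equilibrium measure is not an accurate enough centring when $\beta$ is small. On the circle, the entropic corrections can be included exactly. Let

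$$
\mathsf g(\theta)=-\log|2\sin\pi\theta|,\qquad\epsilon=(1-\beta/2)/\alpha\ge0 .
$$

**Lemma 6.1 (Thermal density).** *There is a smooth probability density $\rho$ on $\mathbb R/\mathbb Z$ such that $\epsilon\log\rho+\mathsf g*\rho+V/2$ is constant. The function $\log\rho$ and each of its derivatives are bounded uniformly in $\epsilon$.*

*Proof.* For $\epsilon=0$, take $\rho=\rho_{\rm eq}$. Let $\epsilon>0$. Since $|\partial|\mathsf g=\pi(\delta_0-1)$, it suffices to find $w=\log\rho$ with

$$
\epsilon|\partial|w+\pi e^w=\pi\rho_{\rm eq}.\tag{6.1}
$$

Integrating (6.1) gives $\int e^w=1$. Let $m_-$ and $m_+$ be the minimum and maximum of $\rho_{\rm eq}$. Equation (6.1) is equivalent to

$$
w=\pi m_+(\epsilon|\partial|+\pi m_+)^{-1}\Big[w-\frac{e^w-\rho_{\rm eq}}{m_+}\Big].
$$

The operator in front of the bracket is the convolution with a probability measure, namely a mixture of Poisson kernels. The right side is therefore a contraction, of ratio $1-m_-/m_+$, on the continuous functions with values in $[\log m_-,\log m_+]$. Its fixed point is smooth, by iterating (6.1) in Sobolev spaces.

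Differentiate (6.1) $k$ times. The function $|\partial|w^{(k)}$ is nonnegative at a maximum of $w^{(k)}$ and nonpositive at a minimum. This bounds $\|w^{(k)}\|_\infty$ in terms of $\rho_{\rm eq}$ and the lower derivatives of $w$, independently of $\epsilon$. We conclude by induction on $k$. ∎

We next change variables, following an idea of Shcherbina [Shc14]. Let $\gamma$ be the inverse of the circle diffeomorphism $\theta\mapsto\int_0^\theta\rho$, and define

$$
R(y,y')=\mathsf g(y-y')-\mathsf g(\gamma(y)-\gamma(y')).
$$

This kernel is smooth, with uniformly bounded derivatives, and $R(y,y)=\log\gamma'(y)$. In this section $\xi$ and $\Gamma$ act on functions of $y=x/N$. We write $R(\nu,\nu)=\nu^{\otimes2}(R)$.

**Lemma 6.2.** *The points $x_j=N\gamma^{-1}(\theta_j)$ have law $Z_\xi\,\mathbb P_N$, where for $\nu\in\{\xi,\Gamma\}$ we set*

$$
Z_\nu=e^{\frac\beta2R(\nu,\nu)}\big/\mathbb E\,e^{\frac\beta2R(\nu,\nu)}.
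$$

*Both denominators lie in $[C^{-1},C]$, and $\|Z_\nu\|_b\le C$ for some $b>1$.*

*Proof.* Relative to (1.1), the log-density of $y_j=\gamma^{-1}(\theta_j)$ is, up to a constant,

$$
\frac\beta2\sum_{i,j}R(y_i,y_j)-\alpha\sum_j\Big(\frac V2+\epsilon\log\rho\Big)(\gamma(y_j)).
$$

Expand the double sum around the uniform measure, using $\int R(y,y')\,dy'=-(\mathsf g*\rho)(\gamma(y))$. The linear term is constant by Lemma 6.1. This proves the first claim.

Let $\|f\|_*^2=\sum_{k\in\mathbb Z}2|k||f_k|^2$, where $f_k$ are the Fourier coefficients on $\mathbb R/\mathbb Z$. On smooth densities $\nu$ of mass zero, the logarithmic energy $\mathsf g(\nu,\nu)$ is the square of the dual norm. Moreover, $\|f\|_*^2$ is a multiple of

$$
\iint\frac{(f(y)-f(y'))^2}{\sin^2\pi(y-y')}\,dy\,dy',
$$

so composition with $\gamma$ changes it by a bounded factor. Consequently $R(\nu,\nu)\le(1-c)\,\mathsf g(\nu,\nu)$ for some $c>0$.

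Let $R_n$ be the truncation of $R$ to the frequencies $1\le|k|,|l|\le n$. Write $R_n=\sum_i\lambda_i\phi_i\otimes\phi_i$, with the $\phi_i$ real and orthonormal for $\|\cdot\|_*$. Then $\lambda_i\le1-c$. The rapid decay of the Fourier coefficients of $R$ gives $\sum_i|\lambda_i|\le C$.

For $\nu\in\{\xi,\Gamma\}$ we have

$$
\mathbb E\,e^{\sqrt\beta\,\nu(f)}\le e^{\|f\|_*^2/2}.\tag{6.2}
$$

For $\xi$ this is Lemma A.1, and for $\Gamma$ it follows from the variance formula. Let $b=1+c/2$. Apply (6.2) to $f=\sum_{\lambda_i>0}\sqrt{b\lambda_i}\,\zeta_i\phi_i$, with independent auxiliary standard normal $\zeta_i$, and average over them. This gives

$$
\mathbb E\,e^{\frac{b\beta}2R_n(\nu,\nu)}\le\prod_{\lambda_i>0}(1-b\lambda_i)^{-1/2}\le C.
$$

By Fatou's lemma, the same bound holds for $R$. Finally, (6.2) implies $\beta\,\mathbb E\,\nu(f)^2\le\|f\|_*^2$, so that $\beta\,\mathbb E|R(\nu,\nu)|\le C$. Jensen's inequality bounds the denominators from below. ∎

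*Proof of Theorem 1.4.* We may assume that $N$ is large. By Lemma 6.2 and Hölder's inequality, the event $A$ of Proposition 5.1 still has vanishing probability. The lower bound follows from (5.3).

For the upper bound, we start from the coupling $\mathbb P$ of Section 4.

**1. Fourier modes.** Let $f(x)$ be $\cos(2\pi kx/N)$ or $\sin(2\pi kx/N)$. Then $f_\tau'$ is $Ck^4e^{-a\tau}$ times an $N$-regular function, where $a\gtrsim(1+\alpha)/N^2$.

Take $p=4$ and $r=C_0(4+\Lambda)\lesssim\log N$. By Theorem 4.1, (4.6) and (4.8),

$$
\sum_{r/2<\ell\le N}\ \sup_{|I|=\ell}\mathbb E\,\delta_I(h)^2\lesssim N .
$$

Insert Propositions 3.1 and 3.2, with $L=N$, into (4.1) and (4.2). We obtain

$$
\|(\xi-\Gamma)(f)\|_2\lesssim k^4\Big(\frac1{N\sqrt a}+\frac\beta{a\,\kappa(N)}\Big)\lesssim\frac{k^4}{\sqrt{1+\alpha}} .
$$

Thus $\sqrt\beta\,\|(\xi-\Gamma)(f)\|_2\lesssim k^4N^{-1/2}$. Expanding $R$ in a Fourier series and using (6.2) gives

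$$
\beta\,\mathbb E|R(\xi,\xi)-R(\Gamma,\Gamma)|\lesssim N^{-1/2}.
$$

Since $|e^v-e^w|\le(e^v+e^w)\min(1,|v-w|)$, Hölder's inequality and Lemma 6.2 yield $\mathbb E|Z_\xi-Z_\Gamma|\lesssim N^{-c}$.

**2. Tilting the coupling.** Under $Z_\xi\mathbb P$, the points have the required law. By Theorem 1.2(1) and Hölder's inequality, $\|h-H^{Kr_N}\|_\infty\le Cr_N$ outside an event of tilted probability $O(N^{-c})$.

The law of $H$ under $Z_\xi\mathbb P$ is within $O(N^{-c})$, in total variation, of its law under $Z_\Gamma\mathbb P$. The latter is centred Gaussian, being an integrable quadratic tilt of a centred Gaussian law. A maximal coupling therefore provides a centred Gaussian process $H_V$ equal to $H$ with probability $1-O(N^{-c})$. Take $G=H_V*\varphi_{Kr_N}$. ∎

## Appendix A. Gaussian domination

The following bound is a standard consequence of the orthogonality of Jack polynomials.

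**Lemma A.1.** *For $0<\beta\le2$, inequality (6.2) holds for $\nu=\xi$ under $\mathbb P_N$ and every real trigonometric polynomial $f$.*

*Proof.* Let $\mathsf a=2/\beta\ge1$. Denote by $p_k$ the power sums and by $P_\lambda$ the Jack symmetric functions of parameter $\mathsf a$. We use two identities [Mac95, Chapter VI.10], [JM15]. The first is the Cauchy identity, with constants $b_\lambda>0$:

$$
\exp\Big(\sum_{k\ge1}\frac{p_k(X)p_k(Y)}{\mathsf ak}\Big)=\sum_\lambda b_\lambda P_\lambda(X)P_\lambda(Y).
$$

The second is that, for $X=(e^{2\pi ix_j/N})_{j\le N}$ and partitions with at most $N$ rows,

$$
\mathbb E\big[P_\lambda(X)\overline{P_\mu(X)}\big]=\frac{\mathbf 1_{\lambda=\mu}}{b_\lambda}\prod_{(i,j)\in\lambda}\frac{N+\mathsf a(j-1)-(i-1)}{N+\mathsf aj-i}.
$$

For longer partitions, $P_\lambda(X)=0$. Every factor in the product is at most $1$, because $\mathsf a\ge1$. Specializing $p_k(Y)=\mathsf ak\sqrt\beta f_k$, we find

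$$
\mathbb E\,e^{\sqrt\beta\,\xi(f)}=\mathbb E\Big|\sum_\lambda b_\lambda P_\lambda(X)P_\lambda(Y)\Big|^2\le\sum_\lambda b_\lambda|P_\lambda(Y)|^2=\exp\Big(2\sum_{k\ge1}k|f_k|^2\Big).\qquad∎
$$
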